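\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.17in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\sJ}{\mathsf J}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\noi}{\noindent}
\newcommand{\bul}{\bullet}

\title[Finite-moment criteria for infinitely divisible limits]
{Finite-moment criteria for infinitely divisible limits\\
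on Poisson and Rademacher chaoses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which infinitely divisible laws can be recognized from finitely
many moments on a fixed Poisson chaos. Criteria of this kind were known for
the normal law and, under a lattice condition, for the Poisson law. We prove
that, on the chaos of any order $q\geq2$, a centered law with positive jumps
and no Gaussian part admits such a criterion if and only if its L\'evy
measure has finite support. When there is a Gaussian part, or there are
jumps of both signs, finite support is still necessary. It is sufficient as
soon as no ratio of two jump sizes lies in $\{2,\ldots,q+1\}$. The criteria
are quantitative, require no hypothesis on the kernels, and extend to
strongly biased Rademacher chaoses.

The spectral identities behind the four-moment theorems are replaced by a
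local argument. One large moment forces the kernel to be close to a sparse
one. Near such kernels, every way in which jumps can cluster increases one
fixed linear combination of cumulants.
\end{abstract}

\maketitle

\section{Introduction and main results}

The law of small numbers has a weighted form. A sum of many independent rare
Bernoulli variables, with weights in a finite set $\sJ$, is close to a
compound Poisson variable with jump sizes in $\sJ$. Such a limit can be
detected from finitely many moments, even if the weights are not known in
advance. The reason is clearest on the first Poisson chaos, where the
$n$-th cumulant of $I_1(g)$ is $\int g^n\,d\mu$ for $n\geq 2$. If
$P(x)=\sum_{n\geq2}c_nx^n$ is a nonnegative polynomial whose real zeros form
the set $\sJ\cup\{0\}$, then
\begin{align}\label{first}
 \sum_nc_n\kappa_n\big(I_1(g)\big)=\int P(g)\,d\mu\geq0,
\end{align}
and a small left-hand side pushes the values of $g$ towards $\sJ\cup\{0\}$.

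On a chaos of higher order, a cumulant is a sum of many integrals of either
sign, and \eqref{first} is lost. Zheng \cite{Zhe26} recently showed that the
positivity survives for $P(x)=x^2(x-1)^2$, and deduced a four-moment
criterion for Poisson convergence. This raises the general problem.

\medskip
{\bf Question ($\bigstar$):} Which infinitely divisible laws admit a
finite-moment criterion on a Poisson chaos of order $q\geq2$?
\medskip

We answer ($\bigstar$) completely for laws with jumps of one sign and no
Gaussian part. This class contains the centered version of every compound
Poisson law on the nonnegative integers. In general we give a necessary
condition, and prove that it is sufficient outside an explicit set of
resonant jump sizes. Throughout, target laws are assumed to have moments of
all orders.

\subsection{Earlier moment criteria}\

\smallskip\noi
$\bul$ {\bf On a Gaussian space.}
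The fourth moment theorem for normal limits is due to Nualart and Peccati
\cite{NuP05}, and its Gamma counterpart to Nourdin and Peccati \cite{NP09}.
Nourdin and Poly \cite{NPo12} showed that, within the second Wiener chaos,
finitely many cumulants control convergence to any target with finitely many
eigenvalues. For higher chaoses, Azmoodeh, Peccati and Poly \cite{APP15}
gave conditions involving iterated Malliavin operators.

\smallskip\noi
$\bul$ {\bf Among infinitely divisible laws.}
Arizmendi \cite{Ari13} proved finite-moment criteria for normal limits, and
for compound Poisson limits with finitely many jump sizes, when the
approximating laws are themselves infinitely divisible. This is the case
$q=1$ of our problem. Multiple integrals of higher order need not be
infinitely divisible.

\smallskip\noi
$\bul$ {\bf On Poisson and Rademacher spaces.}
The fourth moment theorem on Poisson chaos was proved by D\"obler and
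Peccati \cite{DP18}; see also \cite{DVZ18}, and \cite{DK19} for Rademacher
chaos. Zheng \cite{Zhe26} treats the Poisson target in both settings, for
variables having a shift with values in the nonnegative integers. In the
negative direction, Milesis and Zheng \cite{MZ26} show that no finite
collection of moments suffices for Gamma limits on Poisson chaos. Mixed
Gaussian--Poisson limits were studied by Bourguin and Peccati \cite{BP14}
through Malliavin operators. To our knowledge, for $q\geq2$ and unrestricted
kernels, no finite-moment criterion was known for an infinitely divisible
law with two jump sizes, or with both a jump and a Gaussian part.

\medskip\noi
{\bf $\bul$ Notations.}
We write $\cC_q$ for the $q$-th chaos of a Poisson random measure with
$\sigma$-finite control $\mu$. Along a sequence, the underlying space may
vary. The symbols $m_n$ and $\kappa_n$ denote moments and cumulants. The
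target $\nu\neq\delta_0$ is centered and infinitely divisible:
\[
 \widehat\nu(t)=e^{\chi(t)},\qquad
 \chi(t)=-\frac{\sigma^2t^2}2+\int(e^{itx}-1-itx)\,\Pi(dx).
\]
We say that $\nu$ \emph{admits a finite-moment criterion on $\cC_q$} if
there is an $N$ such that every sequence in $\cC_q\cap L^N(\PP)$ whose first
$N$ moments converge to those of $\nu$ converges in law to $\nu$.

\medskip\noi
{\bf $\bul$ Admissible targets.}
We call $\nu$ \emph{$q$-admissible} if $\Pi$ is carried by a finite set of
atoms $\sJ\subset\R\setminus\{0\}$ and one of the following holds:
\begin{itemize}
\item[(I)] $\sigma=0$, and all the points of $\sJ$ have the same sign;
\item[(II)] $a/b\notin\{2,3,\ldots,q+1\}$ for all $a,b\in\sJ$.
\end{itemize}
In (II), $\sigma$ is arbitrary and $\sJ$ may be empty.

\subsection{Criteria on Poisson chaos}

Our main result is the following bound.

\begin{theorem}[\textsf{Finite-moment bound}]\label{thm_main}
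Let $q\geq2$ and let $\nu$ be $q$-admissible. There exist even integers
$k\leq N$ and a constant $C$, depending only on $q$ and $\nu$, with the
following property. If $F\in\cC_q$ satisfies $\E[F^N]\leq2m_N(\nu)$, then
\begin{align}\label{main}
 \big|\E[e^{itF}]-\widehat\nu(t)\big|
 \leq C(1+|t|)^{k+1}\sqrt{\Delta(F)},\qquad t\in\R,
\end{align}
where $\Delta(F):=\max_{n\leq k}|m_n(F)-m_n(\nu)|$. Under {\rm(II)} one may
take $k=4|\sJ|+4$.
\end{theorem}

Thus only $k$ moments need to converge, while one further moment has to obey
an inequality. In particular, we obtain the following equivalence.

\begin{theorem}[\textsf{Finite-moment criterion}]\label{thm_crit}
Let $q,\nu,N$ be as in Theorem~\ref{thm_main}, and let
$F_n\in\cC_q\cap L^N(\PP)$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] The first $N$ moments of $F_n$ converge to those of $\nu$.
\item[(ii)] $F_n$ converges in law to $\nu$, and $(F_n^N)_{n\geq1}$ is
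uniformly integrable.
\end{itemize}
Sequences with these properties exist.
\end{theorem}

The finiteness of $\sJ$ cannot be dispensed with, and this leads to a
classification.

\begin{theorem}[\textsf{Classification}]\label{thm_class}
Let $q\geq2$. If $\nu$ admits a finite-moment criterion on $\cC_q$, then
$\Pi$ has finite support. If $\sigma=0$ and $\Pi$ is carried by a half-line
$(0,\infty)$ or $(-\infty,0)$, the converse also holds.
\end{theorem}

For example, on every Poisson chaos a criterion holds for the centered
versions of the following laws:
\begin{itemize}
\item every compound Poisson law on the nonnegative integers with bounded
clump size;
\item the difference of two independent Poisson variables;
\item the sum of a normal variable and an independent Poisson variable.
\end{itemize}
No criterion holds for the negative binomial, P\'olya--Aeppli or Gamma laws.

\begin{remark}[\textsf{Scope}]
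We do not know whether finite support suffices when both (I) and (II) fail,
for instance when $\sJ=\{\pm1,\pm2\}$. The integer $N$ given by the proof is
large. For the normal and Poisson laws, the theorems quoted above use only
four moments.
\end{remark}

\subsection{Criteria on Rademacher chaos}

Let $(B_i)_{i\geq1}$ be independent Bernoulli variables with parameters
$p_i\in(0,1)$. The $q$-th Rademacher chaos consists of the $L^2$-convergent
sums $\sum_{|e|=q}g_e\prod_{i\in e}(B_i-p_i)$. In the rare-event regime,
no condition on influences is needed.

\begin{theorem}[\textsf{Strongly biased Rademacher chaos}]\label{thm_R}
Let $q,\nu,N$ be as in Theorem~\ref{thm_main}. Let $F_n\in L^N(\PP)$ belong
to the $q$-th Rademacher chaos with parameters $(p_{n,i})_{i\geq1}$, and
suppose that $\sup_i\min\{p_{n,i},1-p_{n,i}\}\to0$. Then assertions
{\rm(i)} and {\rm(ii)} of Theorem~\ref{thm_crit} are equivalent.
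\end{theorem}

\subsection{A local positivity principle}

We keep the functional $\Phi(F)=\sum_nc_n\kappa_n(F)$ of \eqref{first}, for
a well-chosen $P$, but we prove its positivity only near the target. Think
of the kernel as a weighted $q$-uniform hypergraph. The target arises when
the edges present in the Poisson configuration are disjoint and have weights
in $\sJ$. There are three steps.

\smallskip
(i) The $N$-th moment of $\nu$ grows like $(N/\log N)^N$. Any substantial
clustering of edges produces faster growth. Hence one large moment shows
that the kernel is close to a \emph{thin} one (Proposition~\ref{prop_large}).

\smallskip
(ii) For a thin kernel, we identify the leading clusters in the cumulant
expansion and show that their contribution to $\Phi$ is positive
(Proposition~\ref{prop_thin}). Under (I) the positivity comes from the
compensator. Under (II) it comes from Ramsey's theorem.

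\smallskip
(iii) Moments cannot rule out rare sets of points that lie in many edges. We
remove these sets one at a time, and show that each removal lowers $\Phi$
(Proposition~\ref{prop_peel}).

\smallskip
Some of the tools have known relatives. Lower bounds for moments by operator
norms appear in Lata{\l}a's work on Gaussian chaos \cite{Lat06}. Estimates
of diagrams by products of operators are in the spirit of
\cite{MS12,BBNP12}. Splitting a polynomial according to the degrees of sets
of variables is used in \cite{Hat12} and, for quadratic Bernoulli forms, in
\cite{BMM21}.

\medskip\noi
$\bul$ {\bf Organization of the paper.}
Section~\ref{SEC2} collects moment inequalities and diagram estimates.
Section~\ref{SEC3} carries out the three steps and proves
Theorem~\ref{thm_main}. Section~\ref{SEC4} contains the proofs of
Theorems~\ref{thm_crit}, \ref{thm_class} and \ref{thm_R}.

\section{Preliminaries}\label{SEC2}

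Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$ depend only
on $q$, $\nu$ and the exponents involved. We use \cite{LP18} for standard
facts on Poisson functionals.

\subsection{Kernels and moment inequalities}

After taking a product with $[0,1]$, we may assume that $\mu$ has no atoms.
We treat tuples of points as finite sets, and integrate over them with
$\lambda_j:=\mu^j/j!$ and $\lambda:=\sum_{j\geq0}\lambda_j$. Here
$\lambda_0$ is the unit mass at $\emptyset$.

For a symmetric $g\in L^2(\mu^q)$, put $F=I(g):=I_q(g)/q!$. For
$0\leq|T|\leq q$, the iterated add-one cost is $D_TF=I(g(T,\cdot))$. The
\emph{degree} of $T$ is
\[
 d_g(T):=\int g(T,y)^2\,\lambda_{q-|T|}(dy)=\E[(D_TF)^2].
\]
Thus $d_g=g^2$ on $q$-tuples, and $\int d_g\,d\lambda_j=\binom qj\E[F^2]$.
Let $\|g\|_\op$ be the maximum, over $0<r<q$, of the norm of $g$ as an
integral operator from $L^2(\mu^r)$ to $L^2(\mu^{q-r})$. We say that
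\begin{itemize}
\item $g$ is \emph{$L$-bounded} if $d_g(T)\leq L^2$ whenever
$0\leq|T|\leq q$;
\item $g$ is \emph{$\theta$-thin} if $\|g\|_\op\leq\theta$ and
$d_g(T)\leq\theta^2$ whenever $0<|T|<q$.
\end{itemize}

Take finitely many disjoint \emph{cells} of measures $\mu_i\in(0,1]$, and
let $\xi_i$ be their centered Poisson counts. For a set $e$ of cells, put
$\xi_e=\prod_{i\in e}\xi_i$ and $\mu_e=\prod_{i\in e}\mu_i$. We call
\[
 F=\sum_{|e|=q}g_e\,\xi_e,
\]
and its kernel $g$, \emph{elementary}. For a set $S$ of cells,
$D_SF=\sum_{e\supseteq S}g_e\xi_{e\setminus S}$. A \emph{restriction} of $g$
is obtained by setting some of the $g_e$ to zero. An elementary kernel
remains elementary when the cells are subdivided.

For even $N$, elementary variables are dense in $\cC_q\cap L^N(\PP)$.
Indeed, conditioning on the counts in finitely many cells gives step
kernels, and these approximations converge in $L^N(\PP)$ as a martingale.
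One then subdivides and discards the diagonal cells. The discarded kernel is
bounded and its support has vanishing measure, so all the moments of its
integral tend to zero by the diagram formula recalled below.

We use three known inequalities for an elementary $F=I(g)$.

\smallskip\noi
$\bul$ {\bf Rosenthal's inequality.} For $p\geq2$,
\begin{align}\label{Ros}
 C^{-1}\|F\|_p^p\leq\sum_{j=0}^q\int d_g^{\,p/2}\,d\lambda_j
 \leq C\|F\|_p^p,\qquad C=C(p,q).
\end{align}
This is the two-sided moment inequality for canonical $U$-statistics
\cite[Section~2]{GLZ00}, combined with decoupling. It uses only that the
$\xi_i$ are independent and centered, with $\E[\xi_i^2]\asymp\mu_i$ and
$\E|\xi_i|^p\asymp_p\mu_i$. Consequently, passing to a restriction increases
$\|F\|_p$ by at most a constant factor, and
\begin{align}\label{Ros2}
 \int\|D_TF\|_p^p\,\lambda(dT)\leq C\|F\|_p^p .
\end{align}

\smallskip\noi
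$\bul$ {\bf Decoupling.} Let $\xi'$ be an independent copy of $\xi$. There is
$c=c(q)>0$ such that, for $1\leq r\leq q$ and every even convex function
$\psi$,
\begin{align}\label{dec}
 \E\,\psi\Big(c\sum_{|S|=r}\xi'_S\,D_SF\Big)\leq\E\,\psi(F).
\end{align}
To see this, apply \cite[Theorem~3.1.1]{dlPG99} conditionally in $\xi$ and
then in $\xi'$, which bounds the left-hand side in terms of the fully
decoupled form. The reverse inequality of the same theorem compares that
form with $F$.

\smallskip\noi
$\bul$ {\bf The fourth cumulant.} One has
\begin{align}\label{k4}
 \int\E[(D_zF)^4]\,\mu(dz)+\sum_{r=1}^{q-1}\|g\otimes_rg\|_2^2
 \leq C\kappa_4(F),
\end{align}
where $\otimes_r$ is the contraction of $r$ variables; see
\cite[Section~3]{DP18} and \cite[Section~3.1]{Zhe26}.

\subsection{Diagrams}

A \emph{diagram} on a finite vertex set $V$ is a list of subsets
$e_1,\ldots,e_n$, called \emph{edges}, that covers every vertex at least
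twice. Edges may be repeated. Two edges \emph{meet} if they intersect, and
the diagram is \emph{connected} if the resulting graph on the $n$ edges is
connected. For elementary kernels, the diagram formula
\cite[Theorem~3.1]{LPST14} reads
\begin{align}\label{diag}
 \kappa\big(I(h_1),\ldots,I(h_n)\big)
 =\int\sum_{(e_1,\ldots,e_n)}\prod_{i=1}^nh_i(e_i)\ \lambda(dV).
\end{align}
The sum is over connected diagrams on $V$ in which $|e_i|$ is the order of
$h_i$. Summing over all diagrams gives $\E\prod_iI(h_i)$ instead; this also
holds for bounded kernels with supports of finite measure. Each shape of
diagram contributes a constant multiple of its \emph{value}
$\mathsf t:=\int\prod_ih_i(x_{e_i})\,d\mu^V$.

Fix an order of the edges. Split $e_i$ into the set $O_i$ of vertices that
lie in an earlier edge and in no later one, the set $N_i$ of those that lie
in a later edge and in no earlier one, and the set $M_i$ of those that lie
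in both. Let $\mathfrak n_i$ be the supremum, over $x_{M_i}$, of the norm of
$h_i(x_{M_i},\cdot,\cdot)$ as an operator from $L^2(\mu^{O_i})$ to
$L^2(\mu^{N_i})$, where $L^2(\mu^\emptyset)=\R$. The \emph{pair norm} of two
edges is the $L^2$-norm of the product of their kernels, after the vertices
lying in no other edge have been integrated out.

\begin{lemma}\label{lem_op}
One has $|\mathsf t|\leq\prod_i\mathfrak n_i$. The first two factors may be
replaced by the pair norm of $e_1,e_2$ and, if $n\geq4$, the last two by that
of $e_{n-1},e_n$. Moreover:
\begin{itemize}
\item[(i)] If $h_i$ is $L$-bounded, then $\mathfrak n_i\leq CL$.
\item[(ii)] If $h_i$ is $\theta$-thin and the earlier edges cover a nonempty
proper part of $e_i$, then $\mathfrak n_i\leq C\theta$.
\item[(iii)] If $h_i$ is $\theta$-thin, $|h_i|\leq\theta$, and $e_i$ meets
both an earlier and a later edge, then $\mathfrak n_i\leq C\theta$.
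\end{itemize}
\end{lemma}

\begin{proof}
Let $v_i$ be the integral of $h_1\cdots h_i$ over the vertices that lie in
none of $e_{i+1},\ldots,e_n$. Then $v_i=\int v_{i-1}h_i\,d\mu^{O_i}$, so
$\|v_i\|_2\leq\mathfrak n_i\|v_{i-1}\|_2$. Also $v_0=1$, $v_n=\mathsf t$, and
$\|v_2\|_2$ is the first pair norm. For the last pair, apply
Cauchy--Schwarz to the integral of $v_{n-2}h_{n-1}h_n$.

The Hilbert--Schmidt bound gives
$\mathfrak n_i\leq C\sup_{|T|=|M_i|}d_{h_i}(T)^{1/2}$. This proves (i). It
also proves (ii) and (iii) when $M_i\neq\emptyset$, since $M_i\neq e_i$ in
(ii). When $M_i=\emptyset$, both $O_i$ and $N_i$ are nonempty, and
$\mathfrak n_i\leq\|h_i\|_\op$.
\end{proof}

A thin multiple integral is nearly independent of all the lower chaoses.

\begin{lemma}\label{lem_ind}
Fix $L$ and an even $k\geq4$. Let $H=I(h)\in\cC_q$ be elementary, with $h$
$L$-bounded and $\theta$-thin. Let $Y\in\cC_r$ be elementary, with
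$0\leq r<q$. For $1\leq b<n\leq k$,
\[
 \Big|\kappa_n(H)-\int h^n\,d\lambda_q\Big|\leq\eps(\theta),\qquad
 \big|\kappa(Y^b,\underbrace{H,\ldots,H}_{n-b})\big|
 \leq\eps(\theta)\|Y\|_k^b,
\]
where $\eps(\theta)$ depends only on $q,k,L,\theta$ and tends to $0$ as
$\theta\to0$.
\end{lemma}

\begin{proof}
In \eqref{diag}, the diagram whose edges are all equal gives
$\int h^n\,d\lambda_q$. Any other connected diagram has two distinct edges
that meet. Putting them first and second, Lemma~\ref{lem_op}(ii) bounds its
value by $C\theta$.

For the second estimate we may assume $r\geq1$ and $\|Y\|_k=1$. Given
$B\geq1$, let $Y'$ be obtained by deleting from the kernel of $Y$ every tuple
that has a subtuple of degree larger than $B^2$. By \eqref{Ros},
$\|Y-Y'\|_2^2\leq CB^{2-k}$ and $\|Y-Y'\|_k\leq C$. Hence
$\|Y-Y'\|_{k-1/2}\leq CB^{-c}$ by interpolation. All the moments of $H$ are
bounded by \eqref{Ros}, and $b\leq k-1$. By H\"older's inequality, replacing
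$Y$ with $Y'$ changes the cumulant by $O(B^{-c})$.

The cumulant $\kappa((Y')^b,H,\ldots,H)$ is a sum over the diagrams that
become connected when the $b$ edges of $Y'$ are declared to meet. In each of
them some edge of $Y'$ meets an edge of $H$, and covers a proper part of it
because $r<q$. Putting these two edges first and second gives the bound
$CB^b\theta$. Now let $B\to\infty$ slowly as $\theta\to0$.
\end{proof}

\section{Proof of the finite-moment bound}\label{SEC3}

\subsection{What one large moment implies}

It is essential that the constant in part (i) of the next lemma does not
depend on the exponents.

\begin{lemma}\label{lem_low}
Let $Y\in\cC_r$ be elementary, with $1\leq r\leq q$.

{\rm(i)} There is $c=c(q)>0$ such that, for even $w$, integers $s\geq1$ and
$p=ws$,
\begin{align}\label{low}
 \E[Y^p]\geq c^p\,\frac{p!}{(w!)^s\,s!}
 \Big(\int\E[(D_zY)^w]\,\mu(dz)\Big)^s .
\end{align}
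In particular, after decreasing $c$, one has
$\|Y\|_p\geq c\sqrt p\,\|Y\|_2$ for every even $p$.

{\rm(ii)} For $k\geq4$, $R\geq1$ and $\tau>0$, there is $c'=c'(q,k,R,\tau)>0$
such that $\|Y\|_k\geq\tau$ implies
$\E[(|Y|-R)_+^k]\geq c'\|Y\|_k^k$.
\end{lemma}

\begin{proof}
Let $\xi',\xi''$ be independent copies of $\xi$, and put
$W=\sum_i(\xi_i'-\xi_i'')D_iY$. By \eqref{dec} and convexity,
$\E\psi(cW)\leq\E\psi(Y)$ for every even convex $\psi$. Given $\xi$, the
variable $W$ is symmetric compound Poisson, and its cumulant of even order
$w$ is $2\int(D_zY)^w\mu(dz)\geq0$.

(i) In the moment--cumulant formula for $\E[W^p\,|\,\xi]$, keep only the
partitions into $s$ blocks of size $w$, and apply Jensen's inequality. This
gives \eqref{low}. The last assertion is the case $w=2$.

(ii) Put $\psi(x)=(|x|-R)_+^k$, so that $\psi''$ is convex. Let $Z$ be
standard normal, and let $(W_s)$ be an independent symmetric compound
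Poisson process with L\'evy measure $\varrho$ and variance $v$ at time one.
The derivative of $s\mapsto\E\psi(W_s+\sqrt{(1-s)v}\,Z)$ is an average over
$x$ of
\[
 \int\Big[\frac{\psi(x+u)+\psi(x-u)}2-\psi(x)-\frac{u^2}2\psi''(x)\Big]
 \varrho(du)\geq0 .
\]
Thus $\E\psi(W_1)\geq\E\psi(\sqrt v\,Z)$. The right-hand side is convex and
increasing in $v$. Apply this to $cW$ given $\xi$, noting that
$\E[W^2]=2r\|Y\|_2^2$. Jensen's inequality gives
\begin{align}\label{gauss}
 \E\psi(Y)\geq\E\psi(c\|Y\|_2Z).
\end{align}
We may suppose that $\E\psi(Y)\leq2^{-k-1}\|Y\|_k^k$, since otherwise there
is nothing to prove. Then $\|Y\|_k\leq R+\|Y\|_k/2$, so $\|Y\|_k\leq2R$. The
inequality $|Y|^k\leq(2R)^{k-2}Y^2+2^k\psi(Y)$ now gives
$\E[Y^2]\geq\tau^k/(2(2R)^{k-2})$. By \eqref{gauss}, $\E\psi(Y)$ is bounded
below by a positive constant. Since $\|Y\|_k\leq2R$, the claim follows.
\end{proof}

\begin{proposition}[\textsf{One large moment}]\label{prop_large}
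Fix $L\geq1$ and an even $k$. There is $L_1=L_1(q,k,L)$ such that, for every
$\theta>0$, some even $N\geq k$ has the following property. If
$F=I(g)\in\cC_q$ is elementary, with
\[
 \|F\|_2\leq L\quad\text{and}\quad\|F\|_N\leq LN/\log N,
\]
then $\|F\|_{2k}\leq L_1$, and $g$ has an $L_1$-bounded, $\theta$-thin
restriction $g'$ with $\|F-I(g')\|_2\leq\theta$.
\end{proposition}

\begin{proof}
Take an even $w\geq2k$, and put $s=2^w$ and $N=ws$. The constants below do
not depend on $w$. We have $N!\geq(N/e)^N$, $w!\leq w^w$,
$s!\leq s^s=2^N$ and $\log N\geq w\log2$. Hence \eqref{low} gives
\[
 \Big(\int\E[(D_zF)^w]\,\mu(dz)\Big)^{1/w}
 \leq\frac{LN}{\log N}\cdot\frac{2ew}{cN}\leq C .
\]
Iterating \eqref{low} with $s=1$, we get
$\int\E[(D_TF)^w]\,\lambda_j(dT)\leq C^w$ for $1\leq j\leq q$. When $|T|<q$,
Lemma~\ref{lem_low}(i) also gives $\|D_TF\|_w^2\geq c\,w\,d_g(T)$. Therefore,
for a constant $K$,
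\begin{align}\label{degs}
 \int g^w\,d\lambda_q\leq K^w,\qquad
 \int d_g^{\,w/2}\,d\lambda_j\leq(K^2/w)^{w/2}\quad(0<j<q).
\end{align}
Since $d^k\leq K^{2k-2}d+K^{2k-w}d^{w/2}$ for $d\geq0$, \eqref{Ros} shows
that $\|F\|_{2k}\leq C$.

Next we bound $\|g\|_\op$. Let $0<r<q$, and let $u$ be a symmetric unit
vector of $L^2(\lambda_r)$. Apply \eqref{dec}, then Lemma~\ref{lem_low}(i)
in the variables $\xi'$, then Cauchy--Schwarz, and then
Lemma~\ref{lem_low}(i) in the variables $\xi$. This gives
\begin{align*}
 \|F\|_N&\geq c\sqrt N\,\Big\|\Big(\int(D_TF)^2\lambda_r(dT)\Big)^{1/2}\Big\|_N
 \geq c\sqrt N\,\Big\|\int u(T)\,D_TF\,\lambda_r(dT)\Big\|_N\\
 &\geq cN\,\Big\|\int u(T)\,g(T,\cdot)\,\lambda_r(dT)\Big\|_{L^2(\lambda_{q-r})}.
\end{align*}
Hence $\|g\|_\op\leq C/\log N\leq C/w$.

Obtain $g'$ by deleting the tuples on which $|g|>2K$, and those having a
nonempty proper subtuple $T$ with $d_g(T)>4K^2/w$. By \eqref{degs},
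$\|g-g'\|_2^2\leq C2^{-w}$. Since
$\|g'\|_\op\leq\|g\|_\op+\|g-g'\|_{L^2(\mu^q)}$, the kernel $g'$ is
$C$-bounded and $Cw^{-1/2}$-thin. It remains to take $w$ large.
\end{proof}

From now on $\nu$ is $q$-admissible. As $\sJ$ is bounded,
$\int e^{t|x|}\nu(dx)\leq2\exp(Ce^{Ct})$ for $t\geq0$. Taking $t$ to be a
small multiple of $\log N$, we find $L=L(\nu)\geq1$ such that
\begin{align}\label{L}
 m_2(\nu)+1\leq L^2,\qquad
 (3m_N(\nu))^{1/N}\leq LN/\log N\quad\text{for all even }N .
\end{align}

\subsection{The cumulant functional on thin kernels}

Put $\sJ_0=\sJ\cup\{0\}$ and $\pi(x)=\prod_{a\in\sJ}(x-a)$. If (II) holds,
let
\[
 P(x)=x^4\pi(x)^4 .
\]
Otherwise we are in case (I), and after a change of sign we may assume
$\sJ\subset(0,\infty)$. We then let
\[
 P(x)=x^2\pi(x)^2\big[(1-x/R)^{2M}+1/M\big],\qquad R=2(q+1)\max\sJ,
\]
where the integer $M=M(q,\nu)$ is fixed in the proof of
Proposition~\ref{prop_thin}. In both cases $P\geq0$, and its real zeros are
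the points of $\sJ_0$. Write
\[
 P(x)=\sum_{n=2}^kc_nx^n,\qquad k=\deg P,\qquad
 \Phi(F):=\sum_{n=2}^kc_n\kappa_n(F).
\]
We have $\sum_nc_n\kappa_n(\nu)=c_2\sigma^2+\int P\,d\Pi=0$. Thus
$|\Phi(F)|\leq C\Delta(F)$ whenever $\Delta(F)\leq1$.

Let $\delta>0$ be small. We call an elementary kernel $h$ of order $q$
\emph{$\delta$-regular} if $\|I(h)\|_2\leq L$, $h$ is $\delta$-thin, and all
its values lie within $\delta$ of $\sJ_0$. In this subsection the constants
do not depend on $\delta$. For such a kernel, put
\[
 E=\{|h|>\delta\},\qquad f=h\ind_{E^c},\qquad d_E=d_{\ind_E}.
\]
On $E$, the values of $h$ are close to $\sJ$, so $\lambda_q(E)\leq C$ and
$d_E\leq Cd_h$. By Schur's test, every symmetric kernel bounded by $\ind_E$
is $C$-bounded and $C\delta$-thin. Hence the same is true of $f$, and
$|f|\leq\delta$. We measure the clustering of $h$ by
\[
 \cD_E:=\sum_{j=1}^{q-1}\int d_E^2\,d\lambda_j,\qquad
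 \cD_f:=\sum_{j=1}^{q}\int d_f^2\,d\lambda_j
 +\sum_{r=1}^{q-1}\|f\otimes_rf\|_2^2,\qquad
 \cD(h):=\cD_E+\cD_f .
\]
Note that $\cD(h)\leq C$.

\begin{proposition}[\textsf{Positivity on thin kernels}]\label{prop_thin}
If $\delta$ is small enough, then $\Phi(I(h))\geq c\,\cD(h)$ for every
$\delta$-regular $h$.
\end{proposition}

We need two lemmas. Substitute $h=f+h\ind_E$ in each edge of a connected
diagram. An edge is then \emph{small} or \emph{large}, and a small edge
cannot coincide with a large one. Merge equal large edges, multiplying their
kernels, but keep the small edges with their multiplicities. The result has
\emph{type $(l,m)$} if it has $l$ distinct large edges and $m$ small edges.
A large edge may now have \emph{private} vertices, which lie in no other
edge. Type $(1,1)$ does not occur, because the small edge would be contained
in the large one.

A connected family of at least two distinct $q$-sets is \emph{tight} if any
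two of its members cover all its vertices. Its vertex set $V$ then has fewer
than $2q$ points, and the sets $V\setminus e$ are pairwise disjoint. So a
tight family has at most $q+1$ members, and it has no private vertex if it
has at least three.

\begin{lemma}\label{lem_types}
Consider a connected diagram of type $(l,m)$ with at most $2k$ edges. Suppose
its small edges carry $f$, and its large edges carry symmetric kernels
bounded by $\ind_E$. Write $\cD=\cD(h)$.
\begin{itemize}
\item[(a)] If $2l+m\geq4$, then $\mathsf t=O(\cD)$. If $(l,m)=(0,3)$, then
$\mathsf t=O(\sqrt\cD)$.
\item[(b)] If $m\geq1$ and $2l+m\geq5$, then $\mathsf t=O(\delta\cD)$.
\item[(c)] If $m=0$, $l\geq2$ and the large edges do not form a tight family,
then $\mathsf t=O(\delta\cD)$.
\end{itemize}
\end{lemma}

\begin{proof}
Give each large edge $e$ a twin $e^*$ carrying $\ind_E$. The value is
unchanged, and we have a diagram with $2l+m\geq3$ edges. Each edge meets at
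least two others. Indeed, an edge meeting only one other edge is equal to
it, and the two then form a connected component.

Call two edges that meet an \emph{anchor}, unless they are twins without a
private vertex. We claim that an anchor has pair norm $O(\sqrt\cD)$. Let
$h_1,h_2$ be its kernels, and let $j$ be the number of its common vertices
that also lie in another edge. If $j\geq1$, Cauchy--Schwarz bounds the square
of the pair norm by $C\int d_{h_1}d_{h_2}\,d\lambda_j$. This is $O(\cD)$,
because $j=q$ occurs only for two small edges. If $j=0$, the square equals
\[
 \|h_1\otimes_rh_2\|_2^2\leq\|h_1\otimes_rh_1\|_2\,\|h_2\otimes_rh_2\|_2
\]
for some $0<r<q$. Moreover $\ind_E\otimes_r\ind_E$ is bounded by $C$ and has
integral $O(\cD_E)$. This proves the claim.

The claim settles type $(0,3)$. For the other types we place two disjoint
anchors $\alpha$ and $\beta$ at the two ends of the order, so that
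Lemma~\ref{lem_op} gives $\mathsf t=O(\cD)$. We gain a further factor
$\delta$ from Lemma~\ref{lem_op}(iii) if there is a \emph{free} edge. By this
we mean a small edge outside $\alpha\cup\beta$ whose neighbors are contained
neither in $\alpha$ nor in $\beta$. Such an edge can be placed between two of
its neighbors.

\smallskip\noi
\emph{Case 1: $l=0$ and $m\geq4$.} A connected graph on $m$ vertices with
minimum degree at least two contains a path on $\min\{m,5\}$ vertices
\cite{Dir52}. Take the two ends of this path as anchors. If $m\geq5$, its
middle element is free.

\smallskip\noi
\emph{Case 2: two distinct large edges $e_1,e_2$ meet.} Take
$\alpha=\{e_1,e_2\}$ and $\beta=\{e_1^*,e_2^*\}$. Every small edge is free.
In the situation of (c), we can choose $e_1,e_2$ with $e_1\cup e_2\neq V$.
Indeed, if every meeting pair covered $V$, then $|V|<2q$, so all pairs would
meet and the family would be tight. Order the other edges so that each meets
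an earlier one. Lemma~\ref{lem_op}(ii) applies to the first of them that
brings a new vertex.

\smallskip\noi
\emph{Case 3: the large edges are disjoint, and one of them, $e$, meets two
small edges $s_1,s_2$.} Take $\alpha=\{e,s_1\}$ and $\beta=\{e^*,s_2\}$. Any
third small edge is free. If $m=2$ and $l\geq2$, another large edge meets
$s_1$ or $s_2$, say $s_1$. Place it third and apply Lemma~\ref{lem_op}(ii).

\smallskip\noi
\emph{Case 4: $l\geq1$, the large edges are disjoint, and each meets exactly
one small edge.} Every large edge then has a private vertex. Take
$\alpha=\{e,e^*\}$, and let $s$ be the small edge meeting $e$. As
$s\not\subseteq e$, it has a neighbor $s'$ outside $\alpha$. If $l\geq2$, let
$\beta$ be another pair of twins. If $l=1$, then $s'$ is small and has a
small neighbor $s''$ other than $s$; take $\beta=\{s',s''\}$. In both
situations $s$ is free.
\end{proof}

Give each tuple of $E$ the color of the point of $\sJ$ nearest to its value.
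Call a set $V$ of $q+r$ points, $0<r<q$, \emph{pure} if it has disjoint
$r$-subsets $y_1,\ldots,y_s$, with $2\leq s\leq q+1$, such that:
\begin{itemize}
\item the sets $V\setminus y_i$ all lie in $E$ and have the same color;
\item $V\setminus x\notin E$ for every $r$-subset $x\subset V$ disjoint from
all the $y_i$.
\end{itemize}

\begin{lemma}\label{lem_Ramsey}
One has $\lambda\{V:V\text{ is pure}\}\geq c\,\cD_E$, with $c$ depending only
on $q$ and $|\sJ|$.
\end{lemma}

\begin{proof}
Fix $0<r<q$ and work with ordered tuples. For a $(q-r)$-tuple $T$, put
$d(T)=\mu^r\{y:(T,y)\in E\}$, and let $Q=\int d^2\,d\mu^{q-r}$. It suffices
to show that the pure $(q+r)$-tuples have measure at least $cQ$, and we may
assume $Q>0$. Choose $T$ with density $d^2/Q$. Given $T$, choose
$y_1,y_2,\ldots$ independently and uniformly from $\{y:(T,y)\in E\}$.

For $X\subseteq T$ and a set of indices $U$ with $|X|=(|U|-1)r$, consider
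the $q$-set
\[
 e(X,U)=(T\setminus X)\cup\bigcup_{i\in U}y_i .
\]
Give it the color $0$ if it is not in $E$. By Ramsey's theorem, among a
bounded number of indices there are $q+1$ on whose subsets $U$ the color of
$e(X,U)$ depends only on $X$. By exchangeability, the indices
$1,\ldots,q+1$ have this property with probability at least $c$.

On that event, take a chain $\emptyset=X_1\subset\cdots\subset X_s\subseteq T$
such that $e_i:=e(X_i,\{1,\ldots,i\})\in E$ for all $i\leq s$, and which
cannot be extended. Then $s\leq q$. The set $V=e_s\cup y_{s+1}$ is pure, with
the subsets $y_1,\ldots,y_{s+1}$: the first condition follows from
homogeneity, and the second from maximality. There are boundedly many chains
of positions in $T$. We therefore fix one for which, with probability at
least $c_1>0$, all of $e_1,\ldots,e_s$ lie in $E$ and $V$ is pure.

It remains to bound the density of $V$. Put $\gamma=c_1/(2q)$. We construct
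events $\Omega_i\subseteq\{e_1,\ldots,e_i\in E\}$, determined by
$T,y_1,\ldots,y_i$, which omit probability at most $(i-1)\gamma$ from that
event and satisfy
\begin{align}\label{dens}
 \E\Big[\frac{\phi(e_i)}{d(T)}\ind_{\Omega_i}\Big]
 \leq\frac{C_i}Q\int\phi\,d\mu^q\qquad\text{for all }\phi\geq0 .
\end{align}
For $i=1$, take the sure event and $C_1=1$. The conditional density of
$y_{i+1}$ is at most $1/d(T)$, so \eqref{dens} implies
\begin{align}\label{dens2}
 \E\big[\phi(e_i,y_{i+1})\ind_{\Omega_i}\big]
 \leq\frac{C_i}Q\int\phi\,d\mu^{q+r}.
\end{align}
For $i<s$, write $x=X_{i+1}\setminus X_i$ and $T'=e_i\setminus x$, so that
$e_i=(T',x)$ and $e_{i+1}=(T',y_{i+1})$. By \eqref{dens},
$\E[\ind_{\Omega_i}d(T')/d(T)]\leq C_i$. Put $K=C_i/\gamma$ and
\[
 \Omega_{i+1}=\Omega_i\cap\{d(T')\leq Kd(T)\}\cap\{e_{i+1}\in E\}.
\]
By Markov's inequality, the middle condition costs probability at most
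$\gamma$. By \eqref{dens2},
\[
 \E\Big[\frac{\phi(e_{i+1})}{d(T)}\ind_{\Omega_{i+1}}\Big]
 \leq K\,\E\Big[\phi(T',y_{i+1})\frac{\ind_E(T',x)}{d(T')}\ind_{\Omega_i}\Big]
 \leq\frac{KC_i}Q\int\phi\,d\mu^q .
\]
This completes the induction. Finally, \eqref{dens2} with $i=s$ gives
$c_1/2\leq(C_s/Q)\,\mu^{q+r}\{\text{pure tuples}\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_thin}]
Write $\cD=\cD(h)$. Expand $\Phi(I(h))$ by \eqref{diag} and sort the terms by
type. Lemma~\ref{lem_types}(b),(c) gives
\begin{align}\label{expand}
 \Phi(I(h))=\int_EP(h)\,d\lambda_q+\sum_{n=2}^4c_n\kappa_n(I(f))
 +\Xi+\Theta+O(\delta\cD).
\end{align}
The first term comes from type $(1,0)$ and is nonnegative. The term $\Xi$
comes from type $(1,2)$, and
\[
 \Theta=\int\sum_{\cH}\omega(\cH)\,\lambda(dV),
\]
where $\cH$ runs over the tight families of elements of $E$ with vertex set
$V$. To obtain $\omega(\cH)$, we sum over the multiplicities $n_e\geq1$ of
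the edges, with $n_e\geq2$ when $e$ has a private vertex. With $n=\sum_en_e$,
\[
 \omega(\cH)=\sum_{(n_e)}c_n\frac{n!}{\prod_en_e!}\prod_eh(e)^{n_e}.
\]
By the multinomial formula and inclusion--exclusion, if $\cH$ has two edges,
with values $u$ and $v$, then
\begin{align}\label{om2}
 \omega(\cH)=P(u+v)-P(u)-P(v)-uP'(v)-vP'(u)+uvP''(0).
\end{align}
If $\cH$ has at least three edges, then
\begin{align}\label{om3}
 \omega(\cH)=\sum_{\cH'\subseteq\cH}(-1)^{|\cH\setminus\cH'|}
 P\Big(\sum_{e\in\cH'}h(e)\Big).
\end{align}
The two-edge families have total mass $\cD_E/2$. The vertex set of any tight
family carries a two-edge family. So all the tight families together have
mass at most $C_q\cD_E$, where $C_q$ depends only on $q$.

\smallskip\noi
\emph{Case {\rm(I)}.} Let $a=\min\sJ$ and $\delta\leq a/2$. All the nonzero
arguments of $P$ and $P'$ in \eqref{om2} and \eqref{om3} lie in $[a/2,R]$. As
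$M\to\infty$, both $P$ and $P'$ tend to zero uniformly on this interval,
whereas $P''(0)\geq2\pi(0)^2$. We can therefore fix $M$, depending only on
$q$ and $\nu$, so that the term $uvP''(0)$ dominates and $\Theta\geq c\cD_E$.

Next, $c_2>0$, so $c_2\kappa_2(I(f))\geq c\|f\|_2^2$. Thinness gives
$\cD_f=O(\delta^2\|f\|_2^2)$. The diagrams of types $(0,3)$, $(0,4)$ and
$(1,2)$ have value $O(\delta\|f\|_2^2)$. For the first two types, put two
neighbors of some edge first and last, and use Lemma~\ref{lem_op}(iii). For
the third, put first a small edge meeting the large one, put the other small
edge last, and use Lemma~\ref{lem_op}(ii). Hence \eqref{expand} is at least
$c\cD$ for small $\delta$.

\smallskip\noi
\emph{Case {\rm(II)}.} Now $c_2=c_3=0$ and $c_4>0$. By \eqref{k4}, and
\eqref{Ros} applied to $D_zI(f)$, we have $\kappa_4(I(f))\geq c\cD_f$. In
$\Xi$, summing over the multiplicity of the large edge gives it the kernel
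$\frac12P''(h)\ind_E$, because $P''(0)=P'''(0)=0$. Since $P''$ vanishes on
$\sJ$, this kernel is $O(\delta)$. Lemma~\ref{lem_types}(a) gives
$\Xi=O(\delta\cD)$.

It remains to treat $\Theta$. Suppose $V$ carries a tight family, and let
$E(V)$ be the family of all elements of $E$ contained in $V$. It is connected
and covers $V$. By Lemma~\ref{lem_types}(c), the sets $V$ for which $E(V)$ is
not tight have measure $O(\delta\cD)$.

If $E(V)$ is tight, then $\cH$ runs over all its subfamilies with at least
two members. The functions $P$ and $P'$ are $O(\delta)$ at the values of $h$,
and $P''(0)=0$. So \eqref{om3} also holds for two edges, up to $O(\delta)$.
M\"obius inversion then yields
\[
 \Theta=\int_{\{E(V)\text{ tight}\}}P\Big(\sum_{e\in E(V)}h(e)\Big)
 \lambda(dV)+O(\delta\cD).
\]
The integrand is nonnegative. If $V$ is pure and $E(V)$ is tight, then
$E(V)$ consists exactly of the sets $V\setminus y_i$, since complements of
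members of a tight family are disjoint. The argument of $P$ is then
$sa+O(\delta)$, with $a\in\sJ$ and $2\leq s\leq q+1$. By (II),
$sa\notin\sJ_0$, so the integrand is at least $c$. Lemma~\ref{lem_Ramsey}
gives $\Theta\geq c\cD_E-O(\delta\cD)$. Again \eqref{expand} is at least
$c\cD$ for small $\delta$.
\end{proof}

\subsection{Removing the heavy sets}

Fix $\delta\leq1$ as in Proposition~\ref{prop_thin}.

\begin{proposition}[\textsf{Reduction to a thin kernel}]\label{prop_peel}
There are an even $N\geq k$ and constants $\Delta_0,C>0$ with the following
property. Let $F=I(g)$ be elementary, with $\E[F^N]\leq3m_N(\nu)$ and
$\Delta(F)\leq\Delta_0$. For every $\eps>0$ there is a $\delta$-regular
kernel $h$ such that
\begin{align}\label{peel}
 \cD(h)+\|F-I(h)\|_2^2+\max_{n\leq k}\big|\kappa_n(F)-\kappa_n(I(h))\big|
 \leq C\Delta(F)+\eps .
\end{align}
\end{proposition}

\begin{proof}
We will choose thresholds $0=\tau_0<\tau_1\leq\cdots\leq\tau_q=\delta$, and
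then a number $\theta\in(0,1)$. Put $\Delta_0=\theta$. Let $N$, $g'$ and
$F'=I(g')$ be given by Proposition~\ref{prop_large}, which applies by
\eqref{L}. We write $o(1)$ for a quantity that tends to zero as $\theta\to0$,
uniformly in $F$, when the thresholds are fixed. Until Step~4, the constants
$c,C$ do not depend on $\theta$ or on $\tau_1,\ldots,\tau_{q-1}$.

Subdivide the cells so that their measures are at most $\rho$. The number
$\rho$ is chosen last and may depend on $g$. The constants in $O_g(\cdot)$ may
depend on $g$, but not on $\rho$.

\smallskip\noi
\emph{Step 1: the procedure.} Let $h$ be a restriction of $g$. A set $S$ of
$j$ cells is \emph{heavy} for $h$ if either
\[
 0<j<q\ \text{ and }\ \|D_SI(h)\|_k>\tau_j,\qquad\text{or}\qquad
 j=q\ \text{ and }\ \operatorname{dist}(h_S,\sJ_0)>\delta .
\]
Start with $h=g$. As long as there is a heavy set, choose one of the smallest
possible size, and delete all the coefficients $h_e$ with $e\supseteq S$. No
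set is chosen twice, so the procedure stops.

\smallskip\noi
\emph{Step 2: little is deleted.} By Proposition~\ref{prop_large} and
\eqref{Ros}, all restrictions of $F$ are bounded by $C$ in $L^{2k}(\PP)$. For
differences of restrictions, being $o(1)$ in $L^2$ therefore implies being
$o(1)$ in $L^k$. In particular $\|F-F'\|_k=o(1)$, and by \eqref{Ros} we have
$\int|g-g'|^n\,d\lambda_q=o(1)$ for $2\leq n\leq k$. With
Lemma~\ref{lem_ind}, this gives
\[
 \int P(g)\,d\lambda_q=\Phi(F)+o(1)=o(1).
\]
We have $x^2\leq CP(x)$ when $\operatorname{dist}(x,\sJ_0)>\delta$. So the
coefficients deleted through heavy sets of size $q$ have $L^2$-mass $o(1)$.

Any other deleted coefficient contains a set $S$ with $0<|S|<q$ and
$\|D_SF\|_k\geq c\tau_1$. By \eqref{Ros}, $\|D_SF'\|_k^k\leq C\theta^2$. For
small $\theta$ we thus have $\|D_S(F-F')\|_k\geq c\tau_1/2$. By \eqref{Ros2},
the corresponding tuples form a set of $\lambda$-measure $o(1)$. Since
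$\int d_g^2\,d\lambda\leq C$, Cauchy--Schwarz shows that the integral of $d_g$
over this set is $o(1)$.

Hence every kernel $h$ met during the procedure satisfies
\begin{align}\label{close}
 \|I(h)-F'\|_k=o(1)\quad\text{and}\quad\|h\|_\op=o(1).
\end{align}
The final kernel has no heavy set. It is therefore $\delta$-regular if
$\theta$ is small.

\smallskip\noi
\emph{Step 3: the effect of one deletion.} Let $h$ be the current kernel, $S$
the chosen set, and $j=|S|$. Write
\[
 I(h)=\sum_{T\subseteq S}\xi_TH_T,\qquad Y:=H_S=D_SI(h),
\]
where the $H_T$ do not involve the cells of $S$. The deletion removes the
term $\xi_SY$, and $\|Y\|_k>\tau_j$. Each $H_T$ is a restriction of
$D_TI(h)$, and no smaller set is heavy. So
\begin{align}\label{HT}
 \|H_T\|_k\leq C\tau_{j-1}\qquad\text{for }\emptyset\neq T\subsetneq S .
\end{align}
Also $\|I(h)-H_\emptyset\|_2^2=O_g(\rho)$. For small $\rho$, \eqref{close}
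then gives $\|H_\emptyset-F'\|_k=o(1)$.

The deletion lowers $\kappa_n$ by the sum of the joint cumulants
$\kappa(\xi_{T_1}H_{T_1},\ldots,\xi_{T_n}H_{T_n})$ in which at least one
$T_i$ equals $S$. Expand such a cumulant into products of expectations, and
recall that $\E[\xi_i]=0$ and $\E[\xi_i^l]=\mu_i(1+O(\rho))$ for $l\geq2$. A
product is $O_g(\mu_S\rho)$ unless all the factors with $T_i\neq\emptyset$
lie under the same expectation. Thus the cumulant vanishes if some cell of
$S$ lies in only one $T_i$, and otherwise it equals
\[
 \mu_S\,\kappa\Big(\prod_{i:\,T_i\neq\emptyset}H_{T_i},\,
 H_\emptyset,\ldots,H_\emptyset\Big)+O_g(\mu_S\rho).
\]
There is one entry $H_\emptyset$ for each $i$ with $T_i=\emptyset$.

Let $b$ be the number of $i$ with $T_i=S$. If $b=n$, the last cumulant is
$\E[Y^n]$. If some $T_i$ is a nonempty proper subset of $S$, it is
$O(\tau_{j-1}\|Y\|_k^b)$, by H\"older's inequality and \eqref{HT}. In the
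remaining case it is $\kappa(Y^b,H_\emptyset,\ldots,H_\emptyset)$ with $b<n$.
We replace $H_\emptyset$ by $F'$, using H\"older's inequality, and apply
Lemma~\ref{lem_ind} to $Y\in\cC_{q-j}$. This gives the bound
$o(1)\|Y\|_k^b$.

Since $\|Y\|_k>\tau_j$, we conclude that for $2\leq n\leq k$ the deletion
lowers $\kappa_n$ by
\begin{align}\label{drop}
 \mu_S\big(\E[Y^n]+r_n\big)+O_g(\mu_S\rho),\qquad
 |r_n|\leq\big(C\tau_{j-1}+o(1)\big)\,\tau_j^{-k}\,\|Y\|_k^k .
\end{align}

\smallskip\noi
\emph{Step 4: choice of the thresholds.} There is $c(\tau_j)>0$ such that
\[
 \E[P(Y)]\geq c(\tau_j)\|Y\|_k^k .
\]
For $j=q$ this holds because $Y$ is a constant at distance more than $\delta$
from $\sJ_0$. For $j<q$ it follows from Lemma~\ref{lem_low}(ii), since
$P(x)\geq c(|x|-C)_+^k$.

Choose $\tau_{q-1},\ldots,\tau_1$ in this order, each small enough in terms
of the one chosen before it, and then choose $\theta$. By \eqref{drop}, we can
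arrange that each deletion lowers $\Phi$ by at least
$\frac12c(\tau_j)\mu_S\|Y\|_k^k-O_g(\mu_S\rho)$.

Let $h$ now be the final kernel, and let $\Sigma$ be the sum of
$\mu_S\|Y\|_k^k$ over all the deletions. As $\sum_S\mu_S=O_g(1)$,
Proposition~\ref{prop_thin} gives
\[
 c\,\Sigma+c\,\cD(h)\leq\Phi(F)+O_g(\rho)\leq C\Delta(F)+O_g(\rho).
\]
The deleted terms are orthogonal and satisfy $\|Y\|_k\geq\tau_1$, so
$\|F-I(h)\|_2^2\leq C\Sigma$. By \eqref{drop},
$|\kappa_n(F)-\kappa_n(I(h))|\leq C\Sigma+O_g(\rho)$. Taking $\rho$ small
proves \eqref{peel}.
\end{proof}

\subsection{From cumulants to the characteristic function}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Take $N$ and $\Delta_0$ from Proposition~\ref{prop_peel}. If
$\Delta(F)\geq\Delta_0$, then \eqref{main} is trivial for large $C$. By
density, it remains to consider an elementary $F$ with
$\E[F^N]\leq3m_N(\nu)$ and $\Delta(F)\leq\Delta_0$. Let $h$ be as in
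\eqref{peel}, with $\eps\leq1$, and put $H=I(h)$ and
$\Delta'=\Delta(F)+\eps$. For $2\leq n\leq k$, define
\[
 U_n=\frac1q\int(D_zH)^n\,\mu(dz).
\]
We first show that
\begin{align}\label{U}
 \E|U_n-\kappa_n(\nu)|\leq C\sqrt{\Delta'} .
\end{align}
Both $\kappa_n(H)$ and $\E[U_n]$ are combinations of values of connected
diagrams with kernel $h$. For $\E[U_n]$, one adds the vertex $z$ to every
edge. In both, the diagram whose edges are all equal contributes
$\int h^n\,d\lambda_q$. By Lemma~\ref{lem_types}(a), every other diagram is
$O(\sqrt{\cD(h)})$.

Likewise, $\operatorname{Var}(U_n)$ is a combination of values of connected
diagrams with $2n\geq4$ edges. These edges are not all equal, since a vertex
$z$ lies in the first $n$ of them and in no other. So
$\operatorname{Var}(U_n)=O(\cD(h))$. Together with \eqref{peel}, this proves
\eqref{U}.

Put $\Psi(t)=\E[e^{itH}]$ and $\varphi_t(x)=x(e^{itx}-1)$. Integration by
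parts on $\cC_q$ gives
\[
 \Psi'(t)=i\,\E\Big[e^{itH}\,\frac1q\int\varphi_t(D_zH)\,\mu(dz)\Big].
\]
Let $p_t$ be the Hermite interpolation polynomial of $\varphi_t$ at the real
zeros of $P$, counted with multiplicity. It has the form
$p_t(x)=\sum_{2\leq n<k}p_{t,n}x^n$, and
\[
 |p_{t,n}|\leq C(1+|t|)^k,\qquad
 |\varphi_t-p_t|\leq C(1+|t|)^kP\quad\text{on }\R .
\]
Moreover, $p_t=\varphi_t$ on $\sJ$, and $p_{t,2}=it$ in case (II). Since
$\sigma=0$ in case (I), we have in both cases
\[
 i\sum_np_{t,n}\kappa_n(\nu)
 =-\sigma^2t+i\int\varphi_t\,d\Pi=\chi'(t).
\]
By \eqref{U},
\[
 \frac1q\,\E\int P(D_zH)\,\mu(dz)=\sum_nc_n\E[U_n]\leq C\sqrt{\Delta'}.
\]
Replace $\varphi_t$ by $p_t$ in the formula for $\Psi'$, and use \eqref{U}
again. We obtain
\[
 |\Psi'(t)-\chi'(t)\Psi(t)|\leq C(1+|t|)^k\sqrt{\Delta'} .
\]
For $|s|\leq|t|$ we have $|e^{\chi(t)-\chi(s)}|\leq e^{2\Pi(\R)}$. Solving the
differential equation therefore gives
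$|\Psi(t)-\widehat\nu(t)|\leq C(1+|t|)^{k+1}\sqrt{\Delta'}$. Finally,
$|\E[e^{itF}]-\Psi(t)|\leq|t|\,\|F-H\|_2\leq C|t|\sqrt{\Delta'}$, and we let
$\eps\to0$.
\end{proof}

\section{Examples and remaining proofs}\label{SEC4}

\subsection{Realizing the targets, and necessity of finite support}

\begin{lemma}\label{lem_real}
If $\Pi$ is carried by a finite set $\sJ$, then there are $F_n\in\cC_q$ that
converge to $\nu$ in law and with all their moments.
\end{lemma}

\begin{proof}
Take independent centered Poisson variables $\xi_{a,i,l}$, for
$a\in\sJ\cup\{0\}$, $i\leq n$ and $l\leq q$. Their parameter is
$(\Pi\{a\}/n)^{1/q}$ if $a\in\sJ$, and $1$ if $a=0$. Put
\[
 F_n=\frac\sigma{\sqrt n}\sum_{i=1}^n\prod_{l=1}^q\xi_{0,i,l}
 +\sum_{a\in\sJ}a\sum_{i=1}^n\prod_{l=1}^q\xi_{a,i,l}\in\cC_q .
\]
For $a\in\sJ$, each cumulant of order at least two of $\prod_l\xi_{a,i,l}$ is
$(1+o(1))\Pi\{a\}/n$. By additivity, all the cumulants of $F_n$ converge to
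those of $\nu$. This law is determined by its moments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_crit}]
Under (i), Theorem~\ref{thm_main} applies for large $n$ and gives convergence
in law. The variables $F_n^N$ are nonnegative and their expectations converge
to $m_N(\nu)$, so they are uniformly integrable. The implication from (ii) to
(i) is standard, and Lemma~\ref{lem_real} provides examples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_class}]
The second assertion is Theorem~\ref{thm_crit} under (I). For the first,
suppose that $\Pi$ has infinite support, and let $N$ be given. The finite
measure $K=\sigma^2\delta_0+x^2\Pi(dx)$ satisfies
$\kappa_n(\nu)=\int x^{n-2}K(dx)$ for $n\geq2$. Gaussian quadrature provides a
positive, finitely supported measure $K'$ with the same moments as $K$ up to
order $N$.

Let $\nu'$ be the centered infinitely divisible law associated with $K'$ in
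the same way. It has the same first $N$ moments as $\nu$, and $\nu'\neq\nu$ by
uniqueness of the L\'evy--Khintchine representation. The sequence given by
Lemma~\ref{lem_real} for $\nu'$ shows that $N$ moments do not suffice for
$\nu$.
\end{proof}

\subsection{Transfer to Rademacher chaos}

\begin{proof}[Proof of Theorem~\ref{thm_R}]
Only the convergence in law under (i) needs proof. Replacing $B_i$ by $1-B_i$
where necessary, we may assume that $\bar p_n:=\sup_ip_{n,i}\to0$. By
martingale convergence, we may also assume that each $F_n$ involves finitely
many coordinates. We suppress the index $n$, and write
\[
 F=\sum_eg_e\prod_{i\in e}(B_i-p_i),\qquad
 \widetilde F=\sum_eg_e\xi_e,\qquad
 \widetilde F_+=\sum_e|g_e|\,\xi_e,
\]
where the cells have measures $\mu_i=p_i$. Inequality \eqref{Ros} holds for
all three variables with the same middle term. So $\widetilde F$ and
$\widetilde F_+$ are bounded in $L^N(\PP)$.

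For $2\leq l\leq N$, both $\E[(B_i-p_i)^l]$ and $\E[\xi_i^l]$ equal
$p_i(1+O(\bar p))$. Expanding the powers and comparing term by term, we get
\[
 |m_l(F)-m_l(\widetilde F)|\leq C\bar p\,m_l(\widetilde F_+)\to0,
 \qquad l\leq N .
\]
By Theorem~\ref{thm_crit}, $\widetilde F$ converges in law to $\nu$.

To return to $F$, replace the variables $B_i-p_i$ by $\xi_i$ one at a time.
At step $i$, the polynomial is affine in the $i$-th variable. Its slope $V_i$
satisfies $\E[V_i^2]\leq\sum_{e\ni i}g_e^2\mu_{e\setminus\{i\}}$. For real
$s$, put $z=p_i(e^{\mathrm is}-1)$. Since $\operatorname{Re}z\leq0$,
\[
 \big|\E[e^{\mathrm is(B_i-p_i)}]-\E[e^{\mathrm is\xi_i}]\big|
 =|1+z-e^z|\leq\tfrac12p_i^2s^2 .
\]
Applying this conditionally with $s=tV_i$ and summing over $i$, we obtain
\[
 \big|\E[e^{\mathrm itF}]-\E[e^{\mathrm it\widetilde F}]\big|
 \leq\frac{t^2}2\sum_ip_i^2\,\E[V_i^2]
 \leq\frac{qt^2}2\,\bar p\,\E[\widetilde F^2]\to0 .
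\]
Hence $F$ converges in law to $\nu$.
\end{proof}

\end{document}
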